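# A one-relator proof that 𝓑(E₄) at levels ≥ 3 is freely generated by the coadjoint module of E(5,10)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cederwall's theorem states that the part of the Borcherds superalgebra $\mathcal B(E_4)$ at levels $\ge3$ is freely generated by the coadjoint module of $E(5,10)$. We give a short proof that uses no Koszul duality, denominator formula or pure spinor cohomology. A direct calculation shows that the part at levels $\ge2$ has ten generators and the single relation $\sum_m[p_m,\psi^m]=0$. The Poincaré–Birkhoff–Witt theorem then gives both the freeness and the generating module. The relation dualises to the condition $\operatorname{div}\xi=0$ in the definition of $E(5,10)$.

## 1. Statement and background

We work over $\mathbb C$. All brackets are superbrackets. The degree in a grading is called the *level*, and parity is level modulo 2. Duals of graded spaces are graded duals.

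Let $V$ have basis $\partial_1,\dots,\partial_5$ and dual basis $x^1,\dots,x^5$. Put $\mathfrak g=\mathfrak{sl}(V)$, so that $V=(1000)$ and $\Lambda^2V^*=(0010)$ in Dynkin labels. "Equivariant" refers to $SL(V)$, which contains the even permutations of the five indices.

**The superalgebra $\mathcal B=\mathcal B(E_4)$.** Extend the Cartan matrix $(a_{ij})_{1\le i,j\le4}$ of $\mathfrak g$ by an index $0$, with $a_{02}=a_{20}=-1$ and all other new entries zero. As in [CP, §2], $\mathcal B$ is generated by $e_a,f_a,h_a$ for $0\le a\le4$, with only $e_0,f_0$ odd. The relations are the Chevalley relations
$$[h_a,h_b]=0,\quad [h_a,e_b]=a_{ab}e_b,\quad [h_a,f_b]=-a_{ab}f_b,\quad [e_a,f_b]=\delta_{ab}h_a,$$
and the Serre relations
$$[e_0,e_0]=0,\qquad(\operatorname{ad}e_i)^{1-a_{ib}}e_b=0\quad(i\ge1,\ b\ne i),$$
together with the same Serre relations for the $f_a$. The generators $e_0$ and $f_0$ have levels $1$ and $-1$, and the others have level $0$.

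**The superalgebra $\mathcal E=E(5,10)$** [K]. Its even elements are the divergence-free polynomial vector fields on $V$, with their usual bracket. Its odd elements are the closed polynomial 2-forms. The remaining brackets are
$$[\xi,\chi]=\mathcal L_\xi\chi=d\iota_\xi\chi,\qquad[\chi,\chi']=\star(\chi\wedge\chi'),$$
where $\star(dx^i\wedge dx^j\wedge dx^k\wedge dx^l)=\sum_m\epsilon^{ijklm}\partial_m$. A vector field with coefficients of degree $i$ has level $2-2i$. A 2-form with coefficients of degree $i$ has level $1-2i$.

The coadjoint module is $\mathcal E^*$, with action $(zf)(y)=f([y,z])$. It is also the continuous dual of the formal power series version of $\mathcal E$.

The subalgebra $\mathcal E_{\ge0}=\mathfrak g\oplus\Lambda^2V^*\oplus V$ is the $SL(5)$ supersymmetry algebra extended by $\mathfrak g$. Equation (4) below identifies it with $\mathfrak g\ltimes(\mathcal B_{\ge1}/\mathcal B_{\ge3})$. It therefore acts on $\mathcal B_{\ge3}/[\mathcal B_{\ge3},\mathcal B_{\ge3}]$.

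> **Theorem.** The Lie superalgebra $\mathcal B_{\ge3}$ is freely generated by any graded complement of $[\mathcal B_{\ge3},\mathcal B_{\ge3}]$. There is an isomorphism of $\mathcal E_{\ge0}$-modules
> $$\mathcal B_{\ge3}/[\mathcal B_{\ge3},\mathcal B_{\ge3}]\;\cong\;\mathcal E^*,$$
> under which level $n$ corresponds to $(\mathcal E_{5-n})^*$.
>
> In particular, choosing the complement $\mathfrak g$-stable, $\mathcal B_{\ge3}$ is freely generated by the coadjoint module of $E(5,10)$, with its lowest states assigned to level 3. The generators form the modules $(i001)$ at level $3+2i$ and $(i100)$ at level $4+2i$, for $i\ge0$.

### Earlier proofs

The theorem is due to Cederwall [C, §4.2], who identifies the generators as a graded $\mathfrak g$-module. He starts from the duality between $\mathcal B_{\ge1}$ and the coordinate ring of the cone over $\mathrm{Gr}(2,5)$. The resulting character identity is proved in [CP] from the denominator formula for Borcherds superalgebras. He then factorises the character, interprets it through pure spinor cohomology, and reads off freeness from its form.

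There is also a homological route. Gorodentsev, Khoroshkin and Rudakov [GKR] identify the syzygies of that coordinate ring with $H^*(L_{\ge2})$, where $L$ is its Koszul dual Lie superalgebra. Gálvez, Gorbounov, Shaikh and Tonks [GGST] had proved, before [C], that $L_{\ge3}$ is free. They use:

- Koszulness of the coordinate ring;
- its minimal free resolution and the algebra structure on its syzygies;
- a theorem of Avramov, which identifies $H^*(L_{\ge3})$ with the homology of the Berkovits complex;
- a comparison of that complex with a smaller one.

Cederwall, Jonsson, Palmkvist and Saberi [CJPS] identify $H^*(L_{\ge3})$ with the pure spinor multiplet in general, using Tate resolutions and homotopy transfer.

### What is new

The contribution here is the proof. It uses none of the results just listed, and the Grassmannian does not appear. Its only inputs are the triangular decomposition of $\mathcal B$, the Poincaré–Birkhoff–Witt theorem (PBW), basic representation theory of $\mathfrak{sl}_5$, and the polynomial Poincaré lemma. It also gives the pairing with $\mathcal E$ explicitly, and shows that the pairing respects supersymmetry as well as $\mathfrak g$.

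Several ideas have precedents. The one-relator presentation is implicit in the description of the syzygy algebra in [GKR] and [GGST, Theorem 4.2]; here it is derived directly from the Serre relations. Letting level 1 act by supersymmetry derivations follows Movshev and Schwarz's treatment of Yang–Mills algebras [MS]. In that setting, the generators of a free ideal are found from a short resolution in [MS, HS]. Sequence (2) below is the familiar Fox calculus sequence of a presentation.

## 2. A Lie superalgebra with one relation

Let $X=V\oplus V^*$. Denote the basis of $V$ by $p_1,\dots,p_5$ and place it at level 2. Denote the dual basis by $\psi^1,\dots,\psi^5$ and place it at level 3. Let $F$ be the free Lie superalgebra on $X$, and put
$$r=\sum_m[p_m,\psi^m],\qquad M=F/(r),\qquad N=M_{\ge3},\qquad W=N/[N,N].$$
The element $r$ is $SL(V)$-invariant.

Let $S=\mathbb C[p_1,\dots,p_5]$, and define the $S$-module
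$$C=(S\otimes X)/S\bar r,\qquad\bar r=\sum_m p_m\otimes\psi^m.$$
A subscript $+$ denotes the augmentation ideal of an algebra.

**Proposition 1.**

(a) *There is an equivariant exact sequence*
$$0\to W\to C\xrightarrow{\ \mu\ }S_+\to0,\qquad\mu(s\otimes p_m)=sp_m,\quad\mu(s\otimes\psi^m)=0.\tag{1}$$

(b) *$N$ is freely generated by any graded complement of $[N,N]$.*

(c) *$M$ has zero centre.*

*Proof.* (a) Let $A=U(M)$ and $R=U(N)$. Since $N$ is an ideal, $NA$ is a two-sided ideal of $A$, and $A/NA=U(M/N)=S$. By PBW, $A$ is a free left $R$-module on the ordered monomials $p^\nu=p_1^{\nu_1}\cdots p_5^{\nu_5}$. Hence
$$A_+=R_+\oplus\bigoplus_{\nu\ne0}Rp^\nu,\qquad NA_+=R_+^2\oplus\bigoplus_{\nu\ne0}R_+p^\nu.$$
As $R_+/R_+^2=W$, the inclusion $N\subset A_+$ and the projection $A\to S$ give an exact sequence
$$0\to W\to A_+/NA_+\to S_+\to0.$$

To compute the middle term, write $A=T/I$, where $T$ is the tensor algebra on $X$ and $I=TrT$. We have $T_+=T\otimes X$ and $I=IX+Tr$. So the kernel of the multiplication map $A\otimes X\to A_+$ is the image of
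$$\kappa:A\to A\otimes X,\qquad\kappa(a)=\sum_m(ap_m\otimes\psi^m-a\psi^m\otimes p_m).$$
Right multiplication by $p_5$ maps the $R$-basis $\{p^\nu\}$ injectively into itself, so $\kappa$ is injective. Thus
$$0\to A\xrightarrow{\ \kappa\ }A\otimes X\to A_+\to0\tag{2}$$
is an exact sequence of left $A$-modules. Since $a\psi^m\in NA$, reducing this presentation of $A_+$ modulo $NA$ gives
$$A_+/NA_+=C.\tag{3}$$
Here the class of $p^\nu u$ corresponds to $p^\nu\otimes u$, for $u\in X$. This proves (a).

(b) Write $H_Y=\sum_n(\dim Y_n)t^n$ for the Hilbert series of a graded space $Y$, and put $q=5t^2+5t^3-t^5$. The map $\kappa$ raises levels by 5, so (2) gives $H_A-1=qH_A$. We have $H_C=qH_S$, so (1) gives $H_W+H_S-1=qH_S$. Finally, $H_A=H_RH_S$ by PBW. Therefore
$$1-H_W=(1-q)H_S=H_S/H_A=1/H_R.$$

Identify $W$ with a graded complement of $[N,N]$. By induction on the level, it generates $N$. So the map from its tensor algebra $T(W)$ to $R$ is surjective. Both sides have Hilbert series $1/(1-H_W)$, so the map is bijective. The free Lie superalgebra on $W$ embeds in its enveloping algebra $T(W)$, and therefore maps isomorphically onto $N$.

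(c) The centre is graded. It is zero at level 2, because the relation has level 5 and so the $[p_l,p_m]$ with $l<m$ are linearly independent.

Now let $0\ne z\in N\subset T(W)$ be homogeneous. By (1), $W$ contains $(S\otimes V^*)/S\bar r$ and is infinite-dimensional. Fix a homogeneous basis of $W$ and choose a basis element $w$ that does not occur in $z$. Then $zw\ne\pm wz$, so $z$ is not central. ∎

## 3. Identification of M with 𝓑 at levels ≥ 2

### The covariant Serre relations

Let $L$ be the Lie superalgebra generated by $\Lambda^2V^*$ at level 1, with basis $Q^{ij}=dx^i\wedge dx^j$, modulo the ideal generated by the $\mathfrak g$-module $U(\mathfrak g)[Q^{12},Q^{12}]$. Then $L\cong\mathcal B_{\ge1}$, with $Q^{12}\mapsto e_0$. This is the usual restatement of the definition [CP, (2.9)], and we recall why it holds.

By the triangular decomposition, $\mathcal B_{\ge1}$ lies in the subalgebra $\mathfrak n$ generated by $e_0,\dots,e_4$, and the Serre relations are defining relations for $\mathfrak n$. In particular, $\mathcal B_{\ge1}$ is generated by $U(\mathfrak g)e_0$. The relations
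$$[f_i,e_0]=0,\qquad[h_i,e_0]=-\delta_{i2}e_0,\qquad(\operatorname{ad}e_i)^{1+\delta_{i2}}e_0=0\qquad(1\le i\le4)$$
are the standard presentation of $\Lambda^2V^*$ on its lowest weight vector $Q^{12}$. We thus get a surjection $L\to\mathcal B_{\ge1}$. The Serre relations also hold in $\mathfrak g\ltimes L$. The resulting map $\mathfrak n\to\mathfrak g\ltimes L$ restricts to a left inverse of this surjection.

### Three brackets in L

We have $\mathrm{Sym}^2(\Lambda^2V^*)=(0020)\oplus\Lambda^4V^*$, and the square of $Q^{12}$ generates the first summand. So $L_2\cong\Lambda^4V^*\cong V$ has a basis $P_m$, corresponding to $\partial_m$, with
$$[Q^{ij},Q^{kl}]=\sum_m\epsilon^{ijklm}P_m.\tag{4}$$
In particular, $(\operatorname{ad}Q^{ij})^2=0$.

The contraction $\Lambda^2V^*\otimes V\to V^*$ has irreducible kernel $(1010)$. This kernel contains $Q^{12}\otimes P_5$, and
$$[Q^{12},P_5]=(\operatorname{ad}Q^{12})^2Q^{34}=0.$$
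So the bracket $L_1\otimes L_2\to L_3$ factors through the contraction. That is, there is an equivariant map $V^*\to L_3$, written $x^j\mapsto\Psi^j$, with
$$[Q^{ij},P_k]=\delta^i_k\Psi^j-\delta^j_k\Psi^i.\tag{5}$$

Next we claim that
$$[Q^{ij},\Psi^k]=\tfrac12\sum_{l,m}\epsilon^{ijklm}[P_l,P_m].\tag{6}$$
If $k\in\{i,j\}$, both sides vanish, by (5) and $(\operatorname{ad}Q^{ij})^2=0$. Otherwise, choose $l,m$ so that $(i,j,k,l,m)$ is an even permutation. Then $\Psi^k=[Q^{mk},P_m]$, with no summation, and $[Q^{ij},P_m]=0$. Hence
$$[Q^{ij},\Psi^k]=[[Q^{ij},Q^{mk}],P_m]=[P_l,P_m],$$
as claimed.

**Proposition 2.** *The assignment $p_m\mapsto P_m$, $\psi^m\mapsto\Psi^m$ defines an equivariant isomorphism $M\to L_{\ge2}=\mathcal B_{\ge2}$.*

*Proof.* Let $\phi:F\to L$ be the homomorphism given by this assignment. Copying (5) and (6), define odd derivations $D^{ij}$ of $F$ by
$$D^{ij}p_k=\delta^i_k\psi^j-\delta^j_k\psi^i,\qquad D^{ij}\psi^k=\tfrac12\sum_{l,m}\epsilon^{ijklm}[p_l,p_m].$$
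The map $Q^{ij}\mapsto D^{ij}$ is equivariant, and
$$\phi\circ D^{ij}=\operatorname{ad}Q^{ij}\circ\phi.\tag{7}$$
We only need to compute with $D=D^{12}$ and $D'=D^{34}$:

| | $p_1$ | $p_2$ | $p_3$ | $p_4$ | $p_5$ | $\psi^1$ | $\psi^2$ | $\psi^3$ | $\psi^4$ | $\psi^5$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $D$ | $\psi^2$ | $-\psi^1$ | $0$ | $0$ | $0$ | $0$ | $0$ | $[p_4,p_5]$ | $[p_5,p_3]$ | $[p_3,p_4]$ |
| $D'$ | $0$ | $0$ | $\psi^4$ | $-\psi^3$ | $0$ | $[p_2,p_5]$ | $[p_5,p_1]$ | $0$ | $0$ | $[p_1,p_2]$ |

The derivation $D^2=\frac12[D,D]$ kills every generator, so $D^2=0$. Also
$$Dr=[\psi^2,\psi^1]-[\psi^1,\psi^2]+[p_3,[p_4,p_5]]+[p_4,[p_5,p_3]]+[p_5,[p_3,p_4]]=0.$$

Put $\Delta=[D,D']=DD'+D'D$. The table gives $\Delta p_5=0$ and
$$\begin{aligned}
\Delta p_1&=D'\psi^2=[p_5,p_1],&\qquad\Delta\psi^1&=D[p_2,p_5]=[p_5,\psi^1],\\
\Delta p_2&=-D'\psi^1=[p_5,p_2],&\Delta\psi^2&=D[p_5,p_1]=[p_5,\psi^2].
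\end{aligned}$$
The permutation $(13)(24)$ exchanges $D$ and $D'$, and gives the corresponding formulas for the indices 3 and 4. Thus $\Delta$ agrees with $\operatorname{ad}p_5$ on nine generators. On the tenth,
$$\Delta\psi^5=D[p_1,p_2]+D'[p_3,p_4]=-\sum_{m\le4}[p_m,\psi^m]=[p_5,\psi^5]-r.\tag{8}$$

*The map is defined on $M$.* By (4) and (7), $\phi\circ\Delta=\operatorname{ad}P_5\circ\phi$. Applying $\phi$ to (8) gives $\phi(r)=0$. From now on we regard $\phi$ as a map $M\to L_{\ge2}$.

*It is surjective.* Its image contains $L_2$ and is stable under $\operatorname{ad}L_1$ by (7). Since $L_{n+1}=[L_1,L_n]$, the image is all of $L_{\ge2}$.

*It is injective.* By equivariance, every $D^{ij}$ kills $r$ and so acts on $M$. Since $D^2=0$, the assignment $Q^{ij}\mapsto D^{ij}$ defines an equivariant homomorphism $\rho:L\to\operatorname{Der}M$.

Our calculation shows that $\rho(P_5)=\Delta=\operatorname{ad}p_5$ on $M$. By equivariance, $\rho(P_m)=\operatorname{ad}p_m$ for all $m$. Then, for $i\ne j$,
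$$\rho(\Psi^j)=[D^{ij},\operatorname{ad}p_i]=\operatorname{ad}\psi^j.$$
So $\rho\circ\phi=\operatorname{ad}$. The kernel of $\phi$ is therefore central in $M$, and it is zero by Proposition 1(c). ∎

It follows that $\mathcal B_{\ge3}\cong N$. Proposition 1(b) now gives the first assertion of the theorem.

## 4. The generators are dual to E(5,10)

It remains to dualise (1). Let $\alpha=\sum\alpha_m\,dx^m$ be a polynomial 1-form and $\xi=\sum\xi^m\partial_m$ a polynomial vector field. Define a functional $\ell_{\alpha,\xi}$ on $S\otimes X$ by
$$\ell_{\alpha,\xi}(s\otimes p_m)=-\big(s(-\partial)\alpha_m\big)(0),\qquad\ell_{\alpha,\xi}(s\otimes\psi^m)=\big(s(-\partial)\xi^m\big)(0).\tag{9}$$
Here $s(-\partial)$ is obtained from $s$ by substituting $-\partial_k$ for each $p_k$. This identifies the pairs $(\alpha,\xi)$ equivariantly with $(S\otimes X)^*$.

We have $\ell_{\alpha,\xi}(s\bar r)=-\big(s(-\partial)\operatorname{div}\xi\big)(0)$. So $\ell_{\alpha,\xi}$ descends to $C$ exactly when $\operatorname{div}\xi=0$.

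By (1), the functionals on $C$ that vanish on $W$ are those pulled back from $S_+$. Every element of $S_+^*$ has the form $s\mapsto(s(-\partial)f)(0)$ for a polynomial $f$, and its pullback is $\ell_{df,0}$. Therefore
$$W^*=\{\xi:\operatorname{div}\xi=0\}\ \oplus\ \{\text{1-forms}\}/\{\text{exact 1-forms}\}.$$

By the Poincaré lemma, $(\alpha,\xi)\mapsto\xi+d\alpha$ identifies this space with $\mathcal E$. We obtain a perfect pairing
$$\langle\xi+d\alpha,\,w\rangle=\ell_{\alpha,\xi}(w)$$
between $\mathcal E$ and $W$.

A vector field with coefficients of degree $i$ pairs with $W_{3+2i}$. If $d\alpha$ has coefficients of degree $i$, then $\alpha$ may be taken of degree $i+1$, and it pairs with $W_{4+2i}$. Thus $W_n\cong(\mathcal E_{5-n})^*$. Explicitly, (1) and Pieri's rule give
$$\begin{aligned}
W_{3+2i}&=(\mathrm{Sym}^iV\otimes V^*)/\mathrm{Sym}^{i-1}V=(i001),\\
W_{4+2i}&=\ker\big(\mathrm{Sym}^{i+1}V\otimes V\to\mathrm{Sym}^{i+2}V\big)=(i100),
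\end{aligned}$$
where $\mathrm{Sym}^{-1}V=0$.

Finally, we show that the action on $W$ is the coadjoint action:
$$\langle y,z\cdot w\rangle=\langle[y,z],w\rangle\qquad(y\in\mathcal E,\ z\in\mathcal E_{\ge0},\ w\in W).\tag{10}$$
For $z\in\mathfrak g$, this is the equivariance of the pairing. The element $\omega=dx^1\wedge dx^2$ generates $\mathcal E_{\ge0}$ together with $\mathfrak g$, so it suffices to treat $z=\omega$. By (7), $\omega$ acts on $W$ as $D$.

Extend $D$ to a derivation of $A$. Since $D(M)\subset N$, we have $D(A)\subset NA$, and $D$ acts on $C=A_+/NA_+$. For $u\in X$,
$$D(p^\nu u)=D(p^\nu)\,u+p^\nu Du\equiv p^\nu Du\pmod{NA_+}.$$
So the action of $D$ on $C$ is $S$-linear. By (3) and the table, it is given by
$$s\otimes p_1\mapsto s\otimes\psi^2,\qquad s\otimes p_2\mapsto-s\otimes\psi^1,\qquad s\otimes\psi^k\mapsto sp_l\otimes p_m-sp_m\otimes p_l,$$
where $(k,l,m)$ runs over the cyclic permutations of $(3,4,5)$. The other generators map to zero.

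Substituting in (9) gives $\ell_{\alpha,\xi}\circ D=\ell_{\alpha',\xi'}$, where
$$\alpha'=\xi^1dx^2-\xi^2dx^1=\iota_\xi\omega,\qquad\xi'=\sum_{(k,l,m)}(\partial_l\alpha_m-\partial_m\alpha_l)\,\partial_k=\star(d\alpha\wedge\omega).$$
Hence
$$\xi'+d\alpha'=\star(d\alpha\wedge\omega)+\mathcal L_\xi\omega=[\xi+d\alpha,\omega].$$
This is (10), and the theorem is proved. ∎
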